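# Exact Transfer Matrix Spectra for the Zero-Temperature Potts Antiferromagnet on Cyclic Triangular-Lattice Strips of Arbitrary Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Bethe ansatz solution for the zero-temperature partition function of the $q$-state Potts antiferromagnet (the chromatic polynomial) on cyclic strips of the triangular lattice of arbitrary width $L_y$ and length. We construct explicit eigenvectors of the transfer matrix in each degree $d$. We prove that every eigenvalue, with its multiplicity, comes from a polynomial solution of one three-term functional equation. We also prove the two determinant formulas conjectured by Chang and Shrock, for triangular strips of any width and honeycomb strips of odd width.

## I. Introduction

The ground states of the $q$-state Potts antiferromagnet on a graph $G$ are its proper colorings, so the partition function at zero temperature is the chromatic polynomial $P(G,q)$. Its growth rate per vertex, $W$, determines the ground state entropy $S_0=k_B\ln W$.

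Consider a strip of a lattice $\Lambda$ with width $L_y$ and $m$ repeating units, with free transverse and periodic longitudinal boundary conditions. Its chromatic polynomial is [1–3]

$$P(\Lambda,L_y\times m,cyc.,q)=\sum_{d=0}^{L_y}c^{(d)}\,{\rm Tr}\,(T_{\Lambda,L_y,d})^m,\qquad c^{(d)}=\sum_{j=0}^d(-1)^j\binom{2d-j}{j}q^{d-j}, \tag{1.1}$$

where the transfer matrix $T_{\Lambda,L_y,d}$ has dimension $n_P(\Lambda,L_y,d)$.

Chang and Shrock [4] calculated these matrices for $L_y\le5$. For general width they had results only in the degrees $d=L_y$ and $L_y-1$, and they asked for formulas for the eigenvalues in the other degrees. They also conjectured formulas for the determinants on triangular and honeycomb strips. Jacobsen and Salas [5] extended the square and triangular calculations to $L_y\le8$.

Here we solve the triangular strip for all $L_y$ and all $d$, and we prove both conjectures. One motivation is that the matrices grow exponentially with the width, so direct calculation stops early. Another is that the accumulation locus of chromatic zeros depends on a competition between different degrees, which the $d=0$ sector alone does not describe.

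The closest earlier solutions have periodic transverse boundary conditions. Baxter [6] solved that problem by Bethe ansatz, and Vernier, Jacobsen and Salas [7] related it to the Izergin–Korepin model [8]. Jacobsen [9] gave the sparse factorization that we use, and suggested that Baxter's method should have an adaptation to free boundaries. Open Izergin–Korepin chains with scalar boundary matrices, and their three-term eigenvalue formulas, are treated in [10,11]. A free edge of the colored strip instead leaves a spin-$\frac12$ degree of freedom at the end of a spin-1 chain.

Several of our tools have precedents. Our boundary operator was guided by those of Isaev and Ogievetsky [12]. Our vectors are shuffle products of the Feigin–Odesskii type [13], and related bulk formulas appear in [14]. The idea of proving completeness by separating inhomogeneities is due to Tarasov and Varchenko [15]; see [16] for an open six-vertex chain.

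## II. General Structure

### A. Partition basis

Write $L=L_y\ge2$ and $N=L-1$. The degree-$d$ space is spanned by noncrossing partitions of the $L$ vertices of a transverse slice, with $d$ marked blocks, none enclosed by another block. Two kinds of operators act on it.

- $J_i$ joins the blocks of $i$ and $i+1$. It gives zero if these are distinct marked blocks.
- $D_i$ detaches $i$ into an unmarked singleton. It gives a factor $q$ if $i$ already is one, and zero if $i$ is a marked singleton.

A transverse or diagonal edge contributes $h_i=1-J_i$, and a longitudinal edge contributes $A_i=D_i-1$. The $h_i$ are commuting projectors, and $h_i$ commutes with $A_k$ unless $k=i,i+1$. With $H=h_1\cdots h_{L-1}$, the triangular transfer matrix acts on the image of $H$ as [9]

$$T_{tri,L,d}=HA_Lh_{L-1}A_{L-1}\cdots h_1A_1H=X_L\cdots X_1,\qquad X_i=HA_iH. \tag{2.1}$$

The second form follows by moving the extra projectors to the two ends. Reversing the diagonals conjugates (2.1) by a reflection.

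### B. Spin-chain form

Put $q=2+x+x^{-1}$ with $x=p^2$. **Throughout, $x$ is not a root of unity.** This excludes only a countable subset of $0\le q\le4$, and (1.1) is a polynomial in $q$ in any case.

Let $V_{1/2}$ and $V_1$ be the $U_p(sl_2)$ modules with bases $w_0,w_1$ and $v_0,v_1,v_2$. We call the index a particle number. The generators act by

$$\begin{aligned}&\Gamma w_k=p^{1-2k}w_k,&&Ew_k=w_{k-1},&&Fw_k=w_{k+1},\\&\Gamma v_k=x^{1-k}v_k,&&Ev_k=v_{k-1},&&Fv_k=(p+p^{-1})v_{k+1},\end{aligned}\tag{2.2}$$

where out-of-range vectors are zero. On tensor products they act as $\Gamma\otimes\Gamma$, $\;E\otimes1+\Gamma\otimes E$ and $F\otimes\Gamma^{-1}+1\otimes F$.

We use the following standard facts [1,17]. Tensor products obey the Clebsch–Gordan rule. The operator $E$ is injective on negative weights, and a nonzero highest weight vector is not in the image of $F$. Let $\Pi_j$ project on spin $j$. Then the degree-$d$ partition space is isomorphic to the space of highest weight vectors of spin $d$ in $V_{1/2}^{\otimes2L}$. Here $D_i=q\Pi_0$ on factors $2i-1,2i$, and $J_i=\Pi_0$ on factors $2i,2i+1$.

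Consequently $T_{tri,L,d}$ acts on the highest weight vectors of spin $d$ in

$$V_{1/2}\otimes V_1^{\otimes N}\otimes V_{1/2},\tag{2.3}$$

whose factors we number $0,1,\dots,N,L$. The multiplicity of spin $d$ in (2.3) is $n_P(tri,L,d)$.

The operators $J=J_{i-1}$, $D=D_i$ and $J'=J_i$ act on four consecutive spins $\frac12$, and vanish on total spin 2. On total spin 1 the link basis $\mathsf a,\mathsf b,\mathsf c$ obeys

$$J\mathsf a=J\mathsf b=\mathsf a,\quad J'\mathsf c=J'\mathsf b=\mathsf c,\quad J\mathsf c=J'\mathsf a=0,\quad D\mathsf a=D\mathsf c=\mathsf b,\quad D\mathsf b=q\mathsf b.\tag{2.4}$$

On total spin 0 there are two vectors $\mathsf a,\mathsf b$. Both $J$ and $J'$ send each of them to $\mathsf a$, and $D$ acts as in (2.4).

Thus $X_i$ has eigenvalue $q-3$ on $\mathsf b-\mathsf a-\mathsf c$ (spin 1) and $q-2$ on $\mathsf b-\mathsf a$ (spin 0). At an end vertex only one join is present, and $X_1$ has eigenvalue $q-2$ on $\mathsf b-\mathsf c$ (spin $\frac12$). Hence

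$$X_i=-\Pi_2+(q-3)\Pi_1+(q-2)\Pi_0\quad(1<i<L),\qquad X_1,\,X_L=-\Pi_{3/2}+(q-2)\Pi_{1/2},\tag{2.5}$$

where $X_i$ acts on factors $i-1,i$ of (2.3). Define

$$R(z)=\Pi_2+\frac{1-x^2z}{z-x^2}\Pi_1+\frac{1+x^3z}{z+x^3}\Pi_0,\qquad K(y)=\Pi_{3/2}+\frac{1+x^3y^2}{y^2+x^3}\Pi_{1/2}.\tag{2.6}$$

Let $R_i$ act on factors $i,i+1$, and let $K^l,K^r$ act at the two ends. Then $R(1)=1$. If $y^2=-x$, we also have $X_1=-K^l(y)$, $X_{i+1}=-R_i(y^2)$ and $X_L=-K^r(y)$.

## III. Some Transfer Matrix Results for Arbitrary $L_y$

### A. Eigenvalues

Let $n=L-d$, $\;y^2=-x$, $\;\sigma(u)=u+u^{-1}$ and $\varphi(u)=[\sigma(u)-\sigma(y)]^{N}$. Our Bethe equations for nonzero numbers $s_1,\dots,s_n$ are

$$\left(\frac{s_j^2+x}{1+xs_j^2}\right)^{2}\frac{\varphi(s_j/x)}{\varphi(xs_j)}=\prod_{k\ne j}\frac{[\sigma(s_j/x^2)-\sigma(s_k)]\,[\sigma(xs_j)+\sigma(s_k)]}{[\sigma(x^2s_j)-\sigma(s_k)]\,[\sigma(s_j/x)+\sigma(s_k)]}.\tag{3.1}$$

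A solution is *admissible* if, for all $j\ne k$,

$$s_j^2\notin\{1,-x^{\pm1}\},\qquad\varphi(xs_j)\varphi(s_j/x)\neq0,\qquad s_js_k^{\pm1}\notin\{1,x^{\pm2},-x^{\pm1}\}.$$

We associate with it the polynomial $Q(u)=\prod_j[\sigma(u)-\sigma(s_j)]$.

For the functional form of (3.1), set $\alpha(u)=(u+x/u)(u-x^2/u)\varphi(u/x)$ and $\beta(u)=-\alpha(1/u)$, and let

$$\begin{aligned}\tau(u)={}&\alpha(u/x)\alpha(-u/x^2)\frac{Q(xu)}{Q(u/x)}+\beta(u/x)\alpha(-u/x^2)\frac{Q(u/x^3)Q(-u)}{Q(u/x)Q(-u/x^2)}\\&+\beta(u/x)\beta(-u/x^2)\frac{Q(-u/x^4)}{Q(-u/x^2)}.\end{aligned}\tag{3.2}$$

A polynomial $Q$ in $\sigma(u)$ *solves* (3.2) if $\tau$ is a Laurent polynomial in $u$.

**Theorem 1.** *Let $L\ge2$ and $0\le d\le L$.*

*(i) For each admissible solution of (3.1), the explicit vector $\hat\Psi$ of eq. (4.11) satisfies $T_{tri,L,d}\hat\Psi=\lambda\hat\Psi$, with*

$$\lambda=(-1)^L\frac{Q(xy)}{Q(y/x)}=(-1)^L\prod_{j=1}^{L-d}\frac{s_j+s_j^{-1}+y^3+y^{-3}}{s_j+s_j^{-1}+y+y^{-1}}.\tag{3.3}$$

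*(ii) There are monic solutions $Q_j$ of (3.2), $1\le j\le n_P(tri,L,d)$, each of degree $L-d$, such that the eigenvalues of $T_{tri,L,d}$, listed with algebraic multiplicity, are*

$$\lambda_{tri,L,d,j}=(-1)^L\frac{\tau_j(y)}{\alpha(y/x)\,\alpha(-y/x^2)}.\tag{3.4}$$

*This equals (3.3) whenever $Q_j(y/x)\neq0$.*

*(iii) For large $|q|$, each choice of integers $1\le k_1<\dots<k_n\le L$ gives an admissible solution with $s_j\to e^{{\rm i}\pi k_j/(L+1)}$ as $q\to\infty$. The resulting eigenvectors are linearly independent. The solution with $d=0$ gives the dominant eigenvalue in (1.1), so that $W=\lambda^{1/L}$.*

Part (ii) is the completeness statement: no eigenvalue is missed. We do not claim that every solution of (3.2) gives an eigenvalue, or that all the $Q_j$ are admissible or distinct.

### B. Determinants

**Theorem 2.** *Write $n_L=n_P(tri,L,d)$. For all $q$ and all $L\ge2$,*

$$\det T_{tri,L,d}=(-1)^{L(n_L-n_{L-1})-(L-2)n_{L-2}}\,(q-2)^{2n_{L-1}+(L-2)n_{L-2}}\,(q-3)^{(L-2)n_{L-1}}.\tag{3.5}$$

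*For odd $L\ge3$,*

$$\det T_{hc,L,d}=(q-1)^{(L+1)\,n_P(hc,L-1,d)}\,(q-2)^{(L-1)\,n_P(hc,L-2,d)}.\tag{3.6}$$

These are the two conjectures of [4], with the sign in (3.5) now determined.

## IV. Strips of the Triangular Lattice

To prove Theorem 1 we attach an independent parameter $y_i$ to each spin-1 factor and replace $\varphi$ by $\prod_i[\sigma(u)-\sigma(y_i)]$. The *physical point* is $y_1=\dots=y_N=y$ with $y^2=-x$.

A function evaluated on a set means the product over its elements. For $I=\{s_1,\dots,s_n\}$ we write $I_j=I\setminus\{s_j\}$.

### A. Bethe vectors

Define

$$\omega(s,t)=\frac{(s-x^2t)(xs+t)}{s-t},\qquad\bar\omega(s,t)=\frac{(1-x^2st)(x+st)}{st(1-st)},$$

$$\Omega(s,t)=\omega(s,t)\,\bar\omega(s,t)=x^3\,\frac{[\sigma(s)-\sigma(x^2t)]\,[\sigma(s)+\sigma(t/x)]}{\sigma(s)-\sigma(t)},\tag{4.1}$$

$$a_y(s)=\frac{s-xy}{xs-y},\qquad r(s)=\frac{s^2+x}{s^2-1}.$$

Note that $\bar\omega$ is symmetric and that $\Omega(1/s,t)=\Omega(s,t)$.

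On one spin-1 factor, set $\Phi_y(\emptyset)=v_0$, $\;\Phi_y(s)=\phi_1(s)v_1$, $\;\Phi_y(s,t)=\phi_2(s,t)v_2$, and zero for larger sets, where

$$\phi_1=\frac{(x^2-1)y}{xs-y},\qquad\phi_2=-(x^2-1)^2y\,\frac{(1+x^2)st-xy(s+t)}{(xs-y)(xt-y)}.\tag{4.2}$$

Appendix 1 proves that, with $a=a_y$,

$$E\,\Phi(I)=\sum_j\big[\omega(s_j,I_j)-a(s_j)\,\omega(I_j,s_j)\,\Gamma\big]\Phi(I_j).\tag{4.3}$$

On two factors, set

$$\Phi_{y_1y_2}(I)=\sum_{I=I'\sqcup I''}\omega(I',I'')\,a_{y_1}(I'')\,\Phi_{y_1}(I')\otimes\Phi_{y_2}(I'').$$

This also satisfies (4.3), with $a=a_{y_1}a_{y_2}$. Indeed, the second term produced by $E\otimes1$ cancels the first term produced by $\Gamma\otimes E$.

On factor 0, set $\psi(\emptyset)=w_0$, $\;\psi(s)=p(x-1)w_1$, and zero for larger sets. With $a_0=r$ and $a_i=a_{y_i}$, our vector on factors $0,\dots,N$ is

$$\Psi(I)=\sum\ \prod_{0\le i<k\le N}\Omega(I^i,I^k)\,a_i(I^k)\ \ \psi(I^0)\otimes\bigotimes_{i=1}^N\bar\omega(I^i)\,\Phi_{y_i}(I^i).\tag{4.4}$$

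The sum runs over splittings $I=I^0\sqcup\dots\sqcup I^N$, and over both choices $s^{\pm1}$ for each element outside $I^0$. The factor $\bar\omega(I^i)$ is a product over unordered pairs.

We claim that

$$E\,\Psi(I)=-\sum_jb_j(I)\,\Gamma\,\Psi(I_j),\tag{4.5}$$

where

$$b_j(I)=Y_j(s_j)+Y_j(1/s_j),\qquad Y_j(s)=a_0(s)\cdots a_N(s)\,\Omega(I_j,s).$$

Write $\langle g\rangle_s=r(s)g(s)+r(1/s)g(1/s)$. For $N=0$, the claim reduces to

$$\langle1\rangle_s=1-x,\qquad\langle\Omega(t,\cdot)\rangle_s=-\langle\Omega(s,\cdot)\rangle_t,\tag{4.6}$$

both proved in Appendix 1.

Now add factor $N$. Fix the removed element $s$, and let $I''$ be the remaining elements on factor $N$ and $I'$ the others. Apart from the common factor $a_0(s)\cdots a_{N-1}(s)\,\Omega(I',s)$, the operator $E\otimes1$ contributes $-\Omega(s,I'')\,\Gamma\otimes1$. By (4.3), the operator $\Gamma\otimes E$ contributes

$$\Omega(s,I'')\,\Gamma\otimes1-a_N(s)\,\Omega(I'',s)\,\Gamma\otimes\Gamma.$$

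Adding these and summing over $s^{\pm1}$ gives (4.5).

### B. Exchange and reflection

First we show that

$$R_i(y_{i+1}/y_i)\,\Psi(\dots,y_i,y_{i+1},\dots)=\Psi(\dots,y_{i+1},y_i,\dots).\tag{4.7}$$

The two parameters enter (4.4) only through $\Phi_{y_iy_{i+1}}$ and the symmetric product $a_ia_{i+1}$. It therefore suffices to show that

$$\Delta(I)=R(y_2/y_1)\Phi_{y_1y_2}(I)-\Phi_{y_2y_1}(I)$$

vanishes. We use induction on $|I|$, the case $I=\emptyset$ being clear. By (4.3) and the inductive hypothesis, $E\Delta(I)=0$. For $|I|\ge3$ the weight is negative, so $\Delta(I)=0$.

For $|I|=1,2$ it is enough to test $\Delta(I)$ against a nonzero functional that annihilates the image of $F$. In terms of components $\xi_{ab}$, these functionals are

$$\ell_1=x\xi_{10}-\xi_{01},\qquad\ell_2=x\xi_{20}-\xi_{11}+\xi_{02}.$$

The first gives

$$\ell_1\Phi_{y_1y_2}(s)=\frac{(x^2-1)\,s\,(x^2y_1-y_2)}{(xs-y_1)(xs-y_2)}.$$

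By Appendix 1, $\ell_2\Phi_{y_1y_2}(s,t)$ is $(x^3y_1+y_2)$ times a function symmetric in $y_1,y_2$. Exchanging $y_1$ and $y_2$ thus multiplies these two quantities by the spin-1 and spin-0 coefficients of $R(y_2/y_1)$. This proves (4.7).

Next we show that

$$K^l(y_1)\,\Psi(y_1,y_2,\dots)=\frac{Q(xy_1)}{Q(y_1/x)}\,\Psi(1/y_1,y_2,\dots).\tag{4.8}$$

Put $\delta_y(s)=\sigma(s)-\sigma(y/x)$. The product

$$\delta_y(s)\,a_y(s)=\sigma(s/x)-\sigma(y)\tag{4.9}$$

is invariant under $y\to1/y$. By (4.4), it therefore suffices to prove

$$K(y)\,\delta_y(I)\,\Psi(I;y)=\delta_{1/y}(I)\,\Psi(I;1/y)$$

for $N=1$. The same induction, now using (4.5) and (4.9), leaves only the case $|I|=1$. The functional is $\ell=x(p+p^{-1})\xi_{10}-\xi_{01}$, and eq. (A.3) gives

$$\delta_y\,\ell\,\Psi(s)=x(x^2-1)\,\delta_y-\delta_y\langle\phi_1\rangle_s=(1-x^2)\frac{y^2+x^3}{xy}.$$

Inverting $y$ multiplies this by the spin-$\frac12$ coefficient of $K(y)$. This proves (4.8).

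### C. Eigenvectors

Equations (3.1) say that $r(s_j)Y_j(s_j)=r(1/s_j)Y_j(1/s_j)$. For an admissible solution we may therefore write

$$Y_j(s_j^{\pm1})=\nu_j\,r(s_j^{\mp1}).\tag{4.10}$$

It follows that $b_j(I)=(1-x)\nu_j$ and, for $k\ne j$,

$$b_k(I_j)=\nu_k\,\frac{\langle\Omega(s_j,\cdot)\rangle_{s_k}}{\Omega(s_j,s_k)\,\Omega(s_j,1/s_k)}.$$

The denominator is symmetric in $j,k$, so by (4.6) the product $b_j(I)b_k(I_j)$ is antisymmetric. Applying (4.5) twice gives $E^2\Psi(I)=0$. Hence

$$\hat\Psi=\Psi(I)\otimes w_0+\sum_jb_j(I)\,\Psi(I_j)\otimes w_1=\Psi\otimes w_0-\Gamma^{-1}E\Psi\otimes w_1\tag{4.11}$$

is a highest weight vector in (2.3), of weight $L-n=d$. It inherits (4.7) and (4.8). The equations (3.1) are invariant under permuting and inverting the $y_i$, so this holds for every parameter list used below.

At the right end we have

$$K^r(y)\,\hat\Psi(\dots,1/y)=\hat\Psi(\dots,y).\tag{4.12}$$

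To prove this, grade the difference of the two sides by the particle number on the last two factors. Let $\Psi'$ denote (4.4) without factor $N$. The grade-0 parts of both sides equal $\Psi'(I)\otimes v_0\otimes w_0$.

The difference is annihilated by $E$, so its lowest nonzero part would be of highest weight on the last two factors. Such a part must have grade 1, and would be detected by $\ell'=x\xi_{10}-(1+x)\xi_{01}$.

By (4.10) and (A.3), the coefficients of $\Psi'(I_j)$ in $\hat\Psi(\dots,y)$ are

$$\xi_{10}=\nu_j\sum_\pm r(s_j^{\mp1})\frac{\phi_1}{a_y}(s_j^{\pm1})=\nu_j\,\frac{1-x^2}{x}\,\frac{\sigma(s_j)-xy(1-x)}{\delta_{1/y}(s_j)},\qquad\xi_{01}=(1-x)\nu_j.$$

Therefore

$$x\xi_{10}-(1+x)\xi_{01}=\frac{1+x^3y^2}{y}\cdot\frac{(1-x^2)\,\nu_j}{x\,\delta_{1/y}(s_j)}.$$

The second factor is invariant under $y\to1/y$, because $\nu_j\delta_y(s_j)$ is invariant by (4.9). The first factor changes by exactly the coefficient in $K(y)$. This proves (4.12).

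Now reflect $y_1$ at the left end, move it to the right end, reflect it again, and move it back. The corresponding operator is

$$S=R_1(y_1/y_2)\cdots R_{N-1}(y_1/y_N)\,K^r(y_1)\,R_{N-1}(y_1y_N)\cdots R_1(y_1y_2)\,K^l(y_1).$$

Wherever its factors are finite, eqs. (4.7), (4.8) and (4.12) give

$$S\,\hat\Psi=\frac{Q(xy_1)}{Q(y_1/x)}\,\hat\Psi.\tag{4.13}$$

At the physical point $S=(-1)^LT_{tri,L,d}$. This proves Theorem 1(i).

### D. A basis of Bethe vectors

We show that the vectors (4.11) form a basis for generic $(p,y_1,\dots,y_N)$.

Consider sequences $(m_0,\dots,m_N)$ with $m_0\in\{0,1\}$ and $m_i\in\{0,1,2\}$ for $i\ge1$. Put $d_i=i+1-m_0-\dots-m_i$. Require that $m_i=0$ whenever $d_{i-1}=0$, and that $d_N=d$. These sequences describe the successive couplings in $(V_{1/2}\otimes V_{1/2})\otimes V_1^{\otimes N}$, so there are exactly $n_P(tri,L,d)$ of them.

Set $y_0=1$ and $y_i=\varepsilon_1\cdots\varepsilon_i$. For each sequence, seek $m_i$ roots of the form $s=y_iu$, which we call roots of level $i$. The Bethe equations extend holomorphically to $\varepsilon=0$, where the levels decouple. Level 0 has the isolated solution $s={\rm i}$. At level $i\ge1$ the equations become

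$$x^{2d_{i-1}+1}\,\frac{u-x}{xu-1}\prod_{u'\neq u}\frac{\omega(u',u)}{x\,\omega(u,u')}=1,\tag{4.14}$$

with the product taken over the same level. In the exponent, the two ends together contribute 2, each earlier factor contributes 2, factor $i$ contributes 1, and each root of lower level contributes $-2$.

Fix a real $p_0>1$ sufficiently close to 1. Appendix 2 gives an isolated solution of (4.14) that meets the admissibility conditions and has $\phi_{m_i}\ne0$. Isolated zeros of holomorphic maps $\mathbb C^n\to\mathbb C^n$ persist under perturbation. Each sequence therefore gives an admissible solution for all $(p,\varepsilon)$ near $(p_0,0)$ with every $\varepsilon_i\ne0$.

To prove independence, multiply $\Psi$ by one factor $y_l$ for each pair of roots, where $l$ is the higher of their two levels. Then let $(p,\varepsilon)\to(p_0,0)$. The factors $a_i$, $\phi_1$ and $y_l\Omega$ in (4.4) have finite limits. So does $y_l\bar\omega\phi_2$, by (A.2).

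Suppose an argument $s$ on factor $i\ge1$ has $y_i/s\to0$. Then $\phi_1(s)\to0$. Moreover $\phi_2=O(y_i)$ and $\bar\omega(s,t)=O(1+1/|st|)$, so

$$y_l\,\bar\omega\,\phi_2=O(|y_i|+|y_i/s|)\to0.$$

A term of (4.4) thus survives only if each root is uninverted and lies on a factor whose index is at most its level.

Exactly one surviving term places every root on the factor equal to its level. Its coefficient is nonzero: $r\to-x$, the relevant $a_i\to x$, $\;y_l\Omega\to x^2/u$, $\;y_i^2\bar\omega\to x/(uu')$, and $\phi_{m_i}\neq0$. This term is a multiple of $w_{m_0}\otimes v_{m_1}\otimes\dots\otimes v_{m_N}$. All other surviving terms have a smaller sum of particle positions. The limiting vectors are therefore triangular, and so are independent.

Consider the set of parameters for which there exist $n_P(tri,L,d)$ admissible solutions with independent vectors. It is constructible by Chevalley's theorem, and we have shown that it contains a nonempty open set. It therefore contains a dense Zariski-open set.

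### E. Completeness at the physical point

For an admissible solution define

$$\Theta(u)=\alpha(u)Q(x^2u)Q(-u/x)+\beta(u)Q(u/x^2)Q(-xu).$$

Insert the missing $k=j$ factors into (3.1), using

$$\sigma(cs)-\sigma(s)=\frac{(c-1)(cs^2-1)}{cs},\qquad c=x^{\pm2},\ -x^{\pm1}.$$

The result is $\Theta(s_j)=0$. Since $\Theta(1/u)=-\Theta(u)$ and the zeros of $Q$ are simple, $\Theta/Q$ is a Laurent polynomial. Grouping the terms of (3.2) in two ways gives

$$\begin{aligned}\tau(u)&=\frac{\alpha(u/x)\alpha(-u/x^2)Q(xu)+\beta(u/x)\,(\Theta/Q)(-u/x^2)}{Q(u/x)}\\&=\frac{\alpha(-u/x^2)\,(\Theta/Q)(u/x)+\beta(u/x)\beta(-u/x^2)Q(-u/x^4)}{Q(-u/x^2)}.\end{aligned}$$

By admissibility the two denominators have no common zero. Hence $\tau$ is a Laurent polynomial, with exponents between $-2L-2$ and $2L+2$. Since $\beta(y_1/x)=0$, the first line gives

$$\tau(y_1)=\alpha(y_1/x)\,\alpha(-y_1/x^2)\,\frac{Q(xy_1)}{Q(y_1/x)}.\tag{4.15}$$

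The coefficient of $u^{2L+2}$ in $\tau$ is

$$(-x^{-3})^{L+1}\,x^3\left(1+x^{2d+1}+x^{-2d-1}\right),\qquad d=L-\deg Q.\tag{4.16}$$

Approach the physical point through parameters at which the Bethe vectors form a basis. Rescale each of the $n_P(tri,L,d)$ polynomials $Q$ so that its largest coefficient has modulus 1. Along a subsequence they all converge to nonzero polynomials $Q_j$.

The functions $\tau$ then converge at all but finitely many $u$. Their exponents are bounded, so they converge coefficientwise to Laurent polynomials $\tau_j$. Thus each $Q_j$ solves (3.2). Different values of $d\ge0$ give different values of (4.16), because $x$ is not a root of unity. Hence $\deg Q_j=L-d$.

The characteristic polynomial of $S$ on highest weight vectors of spin $d$ is continuous at the physical point. Indeed, it is the quotient of the characteristic polynomials on the weight spaces $d$ and $d+1$. Finally, $\alpha(y/x)\alpha(-y/x^2)\neq0$, since each of its zeros forces $x$ to be a root of unity. Taking the limit in (4.13) and (4.15) proves Theorem 1(ii).

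### F. Large $q$

At the physical point let $y\to0$, so that $q\sim-y^{-2}$. Equations (3.1) tend to $s_j^{2L+2}=1$, and the implicit function theorem gives the solutions in Theorem 1(iii). Their eigenvalues satisfy $\lambda\sim(-1)^dq^{L-d}$. In this limit

$$\Omega(s,t)\to\frac1{\sigma(t)-\sigma(s)},\qquad-y\,a_y(s)\to s,\qquad\phi_1\to1,\qquad r(s)\to\frac{s}{s-s^{-1}}.$$

Take the component of $\hat\Psi$ with one particle on each of the factors $1\le i_1<\dots<i_n\le L$. After multiplication by $(-y)^{\sum_k(i_k-1)}$ it tends to

$$\det\left(\frac{s_j^{\,i_k}-s_j^{-i_k}}{s_j-s_j^{-1}}\right)_{j,k}\ \prod_{j<k}\frac1{\sigma(s_k)-\sigma(s_j)}.$$

Up to nonzero factors depending only on the solution, these are the $n\times n$ minors of the invertible matrix $\big(\sin\frac{\pi ik}{L+1}\big)_{i,k=1}^L$. This proves independence.

In the partition basis, $X_i/q$ tends to the projector on states in which $i$ is an unmarked singleton. So $T_{tri,L,d}/q^L$ tends to a rank-one projector for $d=0$, and to zero for $d>0$. Exactly one eigenvalue in (1.1) is therefore of order $q^L$. This completes the proof of Theorem 1.

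### G. The case $d=L_y-1$

For a single root, put $\mu=(-1)^L\lambda$ and

$$z_\pm=-\frac{1+y^3s^{\pm1}}{y\,(y+s^{\pm1})}.$$

Then $z_+z_-=\mu$ and $z_++z_-=\mu+q-3$, and (3.1) becomes

$$z_+^{L-1}(1+z_+)^2=z_-^{L-1}(1+z_-)^2.$$

For large $q$, Theorem 1(iii) supplies $L$ distinct values of $\mu$. Dividing by $z_+-z_-$ therefore gives, for all $q$,

$$\det\!\big(\mu-(-1)^LT_{tri,L,L-1}\big)=U_L+2U_{L-1}+U_{L-2},$$

where $U_{-1}=0$, $U_0=1$ and $U_{k+1}=(\mu+q-3)U_k-\mu U_{k-1}$.

For $L=2$ the roots are $\frac12\big(5-2q\pm\sqrt{9-4q}\big)$. For general $L$ the trace is $(-1)^{L+1}[3+L(q-4)]$. Both agree with [4].

## V. Discussion of Determinants

Both sides of (3.5) and (3.6) are polynomials in $q$, so we may use the spin-chain form.

### A. Triangular-Lattice Strips

Projecting two adjacent factors $V_1$ of (2.3) on spin 1 gives the space for width $L-1$. Projecting them on spin 0 gives the space for width $L-2$. Projecting an end pair on spin $\frac12$ gives the space for width $L-1$. By (2.5),

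$$\det X_1=\det X_L=(-1)^{n_L-n_{L-1}}(q-2)^{n_{L-1}},$$

$$\det X_i=(-1)^{n_L-n_{L-1}-n_{L-2}}(q-3)^{n_{L-1}}(q-2)^{n_{L-2}}\qquad(1<i<L).$$

Their product is (3.5). For example, $L=5$ and $d=0$ give $-(q-2)^{14}(q-3)^{12}$, as found in [4].

### B. Honeycomb-Lattice Strips

Let $L=2k+1$, $\;A=A_1\cdots A_L$, $\;H_o=h_1h_3\cdots h_{2k-1}$ and $H_e=h_2h_4\cdots h_{2k}$. Then $T_{hc,L,d}=H_oAH_eA$ on the image of $H_o$. For any width $L'$, the number $n_P(hc,L',d)$ is the multiplicity of spin $d$ after $\lfloor L'/2\rfloor$ pairs among $2L'$ spins $\frac12$ are projected on spin 1.

For $0\le i\le k$, let $\mathcal U_i$ be the image of $h_1h_3\cdots h_{2i-1}\,h_{2i+2}\cdots h_{2k}$. These spaces have equal dimension, and $A_{2i+1}$ preserves $\mathcal U_i$. Define

$$B_i=h_{2i}A_{2i}:\mathcal U_i\to\mathcal U_{i-1},\qquad B_i'=h_{2i-1}A_{2i}:\mathcal U_{i-1}\to\mathcal U_i.$$

Reordering commuting factors gives

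$$T_{hc,L,d}=(A_{2k+1}B_k'\cdots A_3B_1'A_1)\,(A_1B_1A_3\cdots B_kA_{2k+1}).$$

Hence the determinant is $\prod_i\det(A_{2i+1}|_{\mathcal U_i})^2\,\prod_i\det(B_i'B_i)$.

On $\mathcal U_i$ the operator $A_{2i+1}$ has eigenvalue $q-1$ with multiplicity $n_P(hc,L-1,d)$, and eigenvalue $-1$ otherwise.

The operator $B_i'B_i$ acts on the four spins of (2.4), and there are three cases.

- On spin 2 it is the identity.
- On spin 1, $B_i$ has matrix $\left(\begin{smallmatrix}q-2&1\\1&0\end{smallmatrix}\right)$ from the basis $(\mathsf b-\mathsf a,\mathsf c)$ to $(\mathsf b-\mathsf c,\mathsf a)$. The reverse map $B_i'$ has the same matrix, so the product has determinant 1.
- On spin 0, each map multiplies $\mathsf b-\mathsf a$ by $q-2$. This sector has multiplicity $n_P(hc,L-2,d)$.

There are $k+1$ factors $A_{2i+1}$ and $k$ factors $B_i'B_i$, which gives (3.6).

Our results do not settle the other questions raised in [4], namely the location of the zeros of the square-lattice determinants and the monotonicity of $q_c$ in the width.

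## Appendix 1: Algebraic Identities

Let $e=s+t$, $\;f=st$ and $\gamma=(1-x)(1+x^2)$. Let Sym denote the sum over the exchange $s\leftrightarrow t$. Expanding $\omega=\omega(s,t)$ gives

$${\rm Sym}\,\omega=x(1+x)e,\qquad{\rm Sym}\,s\omega=xe^2+\gamma f,\qquad{\rm Sym}\,t\omega=x^2e^2-\gamma f.\tag{A.1}$$

**Equation (4.3).** For $|I|=1$ it reads $\phi_1=1-xa_y$. For $|I|=2$ it reads

$$\phi_2={\rm Sym}\big\{[\omega(s,t)-a_y(s)\,\omega(t,s)]\,\phi_1(t)\big\}.\tag{A.2}$$

The right side equals

$$\frac{(x^2-1)\,y\;{\rm Sym}\{[xs-t+(x-1)y]\,\omega\}}{(xs-y)(xt-y)},$$

so (A.2) follows from (A.1). For $|I|\ge4$ both sides of (4.3) vanish.

For $|I|=3$ we must show that the following expression is zero, where $\{j,k,l\}=\{1,2,3\}$:

$$Z=\sum_j\Big[(xs_j-y)\,\omega(s_j,I_j)-\frac{s_j-xy}{x}\,\omega(I_j,s_j)\Big]\big[(1+x^2)s_ks_l-xy(s_k+s_l)\big].$$

It is symmetric with at most simple poles at $s_j=s_k$, so it is a polynomial. It is homogeneous of degree 5 in $(s_1,s_2,s_3,y)$. Its degree in each of these four variables is at most 2, since the cubic terms cancel. In particular $Z(s_1,0,0)=0$.

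Each term of $Z$ vanishes when $(s_1,s_2)=(y/x,xy)$. Each term also vanishes when $I=\{t,-xt,x^2t\}$, because

$$\omega(t,-xt)=\omega(-xt,x^2t)=\omega(x^2t,t)=0.$$

The first fact gives $Z(y/x,s_2,s_3)=(s_2-xy)(s_3-xy)\,g(s_2,s_3)$, with $g$ symmetric and of degree at most 1 in each variable. The second fact shows that $g(-y/x^2,s_3)$ vanishes at both $s_3=-y$ and $s_3=y/x^3$. Thus $g$ is a constant times $(s_2+y/x^2)(s_3+y/x^2)$, and $g(0,0)=0$ forces $g=0$.

So $Z$, which is at most quadratic in $y$, vanishes at $y=xs_1,xs_2,xs_3$. Hence $Z=0$.

**The functional $\ell_2$.** Multiply $\ell_2\Phi_{y_1y_2}(s,t)$ by $-(x^2-1)^{-2}\prod_{i=1,2}(xs-y_i)(xt-y_i)$. Using (A.1), its three terms become

$$\begin{aligned}&xy_1\,[(1+x^2)f-xy_1e]\,(x^2f-xy_2e+y_2^2),\\&y_1y_2\,[x^2(1+x)(f+y_1y_2)e-x^2(xy_1+y_2)e^2+\gamma(y_2-x^2y_1)f],\\&y_2\,(f-xy_1e+x^2y_1^2)\,[(1+x^2)f-xy_2e].\end{aligned}$$

Their sum is $(x^3y_1+y_2)\,f\,[(1+x^2)(f+y_1y_2)-x(y_1+y_2)e]$, as required.

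**Boundary averages.** Write $\sigma=\sigma(s)$. Directly from the definition,

$$\langle1\rangle=1-x,\qquad\langle s\rangle=\sigma,\qquad\langle s^{-1}\rangle=-x\sigma,\qquad\langle s^2\rangle=\sigma^2-1+x,\qquad\langle s^{-2}\rangle=x-1-x\sigma^2.$$

It follows that

$$\Big\langle\frac1{s-c}\Big\rangle=\frac{x\sigma+c(1-x)}{c\,[\sigma-\sigma(c)]},\qquad\Big\langle\frac1{s^{-1}-c}\Big\rangle=-\frac{\sigma-c(1-x)}{c\,[\sigma-\sigma(c)]}.\tag{A.3}$$

By (4.1), the quantity $x^{-3}[\sigma(t)-\sigma(s)]\,\langle\Omega(t,\cdot)\rangle_s$ equals

$$(1-x)\,[\sigma(s)^2+\sigma(t)^2]+2(x^{-1}-x^2)\,\sigma(s)\sigma(t)+{\rm const}.$$

This is symmetric in $s,t$, which proves (4.6).

## Appendix 2: The Decoupled Equations

In (4.14) put $j=d_{i-1}\ge1$ and $z=x^{2j}$.

For one root, the unique solution is

$$u=\frac{1-x^2z}{x(1-z)}.$$

It tends to $(j+1)/j$ as $x\to1$, so $u\neq0,x^{\pm1}$ for $x$ near 1.

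For two roots, the equations are $z(u-x)\,\omega(u',u)=(xu-1)\,\omega(u,u')$ and its exchange. Put $e=u+u'$ and $f=uu'$. By (A.1), their sum and product give

$$x^2(z-1)e^2+x(1+x)(1-xz)e-\gamma(z+x)f=0,$$

$$z^2(f-xe+x^2)=x^2f-xe+1.$$

Eliminating $f$ leaves a quadratic in $e$ with leading coefficient $x^2(z-1)\ne0$, so all solutions are isolated. Substitution shows that one solution is

$$e=\frac{(1-x)(1-x^2z^2)}{x(1-z)(z-x)},\qquad f=\frac{(1-x^2z^2)(xz-1)}{(z^2-x^2)(z-x)}.$$

As $x\to1$,

$$e\to-\frac{2j+1}{j(2j-1)},\qquad f\to-\Big(\frac{2j+1}{2j-1}\Big)^2.$$

In this limit

$$1-e+f=-\frac{4j^2+1}{j(2j-1)^2}\neq0,\qquad2f-e=-\frac{(2j+1)(4j^2+1)}{j(2j-1)^2}\neq0.$$

So for $x$ near 1 the roots are nonzero and differ from $x^{\pm1}$. Their ratio differs from $1$, $x^{\pm2}$ and $-x^{\pm1}$. Also $(1+x^2)f-xe\ne0$, which means that $\phi_2\neq0$.

It remains to recover the original equations. Equality of sums and products implies either those equations or the crossed pair $z(u-x)=xu'-1$, $\;z(u'-x)=xu-1$. Subtracting the crossed equations gives $(z+x)(u-u')=0$, which is excluded. Hence the original equations hold.
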